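\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propalph}{Proposition}
\renewcommand{\thepropalph}{\Alph{propalph}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem*{question*}{Question}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Hy}{\mathcal{H}}

\begin{document}

\title[Fixed points in hyperspaces]{The fixed point problem for hyperspaces of\\arc-like and circle-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54F16, 54H25; Secondary 54F15, 55M20}
\keywords{Hyperspace; symmetric product; fixed point property; arc-like continuum; circle-like continuum}

\begin{abstract}
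We prove that the hyperspace $2^X$ of non-empty closed subsets of $X$ has the fixed point property whenever $X$ is an arc-like or a circle-like continuum. This answers a question of Nadler. For arc-like $X$, and more generally for $X$ of span zero, the same holds for all symmetric products $F_n(X)$ and all $n$-fold hyperspaces $C_n(X)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about fixed points of maps of hyperspaces. A continuum is \emph{arc-like} (\emph{circle-like}, \emph{tree-like}) if it can be written as an inverse limit of arcs (circles, trees) with onto bonding maps. For a continuum $X$, let $2^X$ be the space of its non-empty closed subsets with the Hausdorff metric. Inside $2^X$ lie the \emph{symmetric product} $F_n(X)$, consisting of the sets with at most $n$ points, and the \emph{$n$-fold hyperspace} $C_n(X)$, consisting of the sets with at most $n$ components. Borsuk and Ulam \cite{borsuk-ulam1931} asked whether the fixed point property passes from $X$ to $F_n(X)$, and Knaster asked the same for $C_1(X)$. In general it does not \cite{oledzki1988,nadler-rogers1972}, and $C_1(X)$ can fail to have the fixed point property for tree-like $X$ \cite{illanes2008}. For arc-like and circle-like continua the following question remained. For the first part see Nadler \cite[Chapter~VII]{nadler1978} and also \cite{illanes-nadler1999}; for the second see Illanes \cite{illanes2009}.

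\begin{question*}
Does $2^X$ have the fixed point property for every arc-like or circle-like continuum $X$? Does $F_n(X)$ have the fixed point property for every arc-like continuum $X$ and every $n$?
\end{question*}

\noindent The closest earlier results known to us give the fixed point property for:
\begin{enumerate}
\item $F_n(X)$, when $X$ is arc-like and $n \leq 3$ (Hamilton \cite{hamilton1951} for $n = 1$, and see Illanes \cite{illanes2009} for $n = 2,3$);
\item $C_1(X)$, when $X$ is arc-like (Segal \cite{segal1962}), circle-like (see Krasinkiewicz \cite{krasinkiewicz1974}), or of surjective semispan zero \cite{bustamante-escobedo-macias2002}; and
\item $2^X$, when $X$ is locally connected \cite{wojdyslawski1939} or an inverse limit of locally connected continua with monotone onto bonding maps (Nadler \cite{nadler1987}).
\end{enumerate}
We answer both parts of the Question affirmatively, in Theorems~\ref{thm:arc-like} and \ref{thm:circle-like}. The proof also gives the fixed point property for $C_n(X)$, for all $n$ and all arc-like $X$. In Theorem~\ref{thm:span zero} the results on arc-like continua are extended to all continua of span zero, a strictly larger class by \cite{hoehn2011}.

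Our argument has some resemblance to the approach of Ammerlaan, Anu\v{s}i\'{c} and Hoehn to the Nadler-Quinn problem on plane embeddings \cite{aah-radial,aah-simplicial,aah-full}. They study a bonding map through its \emph{radial departures}, the intervals which it carries from one end of their image to the other. They also exploit the fact that a lift through an interval map is far from unique. Their bridging lemmas \cite[Section~3]{aah-simplicial} move a lift to other laps without changing the composition, and so remove the obstruction created by radial departures of opposite orientations. Here the task is to lift closed sets continuously through a bonding map. Radial departures provide lifts of intervals, and neighbouring lifts can be joined without changing their image. Again the difficulty comes from radial departures of opposite orientations, which appear and disappear in pairs. We keep all of the lifts and count them modulo $2$. This makes orientation irrelevant, and the identity $c^2 = c$ in the two-element field keeps the count continuous when components of a set merge. Fixed points are then obtained by means of two classical tools: the weighted maps of Darbo \cite{darbo1958} (see also \cite{jerrard1975,conti-pejsachowicz1980}) and the universal maps of Holszty\'{n}ski \cite{holsztynski1967}.

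Section~\ref{sec:prelim} fixes notation and collects the results which we quote. Section~\ref{sec:parity} introduces oddly weighted maps, proves a coincidence lemma for them, and gives the examples we need. In Section~\ref{sec:induced} we show that this property passes from a map of graphs to its induced maps, and deduce that these are universal (Theorem~\ref{thm:universal}). Section~\ref{sec:limits} applies this to inverse limits.

\section{Preliminaries}
\label{sec:prelim}

Maps are continuous. A \emph{compactum} is a non-empty compact metric space, and a \emph{continuum} is a connected compactum. The spaces $2^Y$, $F_n(Y)$ and $C_n(Y)$ are defined as above for every compactum $Y$, and are compacta under the Hausdorff metric $d_H$. We write $\Hy(Y)$ for any one of them. A map $f \colon Y \to Y'$ induces the map $\Hy(f) \colon \Hy(Y) \to \Hy(Y')$ which sends $A$ to $f(A)$. The field with two elements, with the discrete topology, is denoted $\F$.

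A \emph{graph} is a compact polyhedron of dimension at most $1$, not necessarily connected. A \emph{tree} is a connected graph containing no circle. A piecewise-linear map $f \colon Z \to T$ of graphs is \emph{light} if its fibers are finite. In that case, for any closed set $A \subseteq T$ with finitely many components, we can triangulate $Z$ and $T$ so that $A$ is a subcomplex and $f$ sends vertices to vertices and each edge linearly onto an edge.

Give a connected graph $T$ a path metric, and let $N_t(A)$ be the closed $t$-neighborhood of $A \in 2^T$. Then $N_t(A)$ depends continuously on $(A,t)$, and each of its components contains a component of $A$.

For an inverse system $\langle T_i,f_i \rangle$ with $f_i \colon T_{i+1} \to T_i$, we write $f_i^k = f_i \circ \cdots \circ f_{k-1}$ for $i < k$, and $\pi_i$ for the projection of the inverse limit to $T_i$. Our bonding maps are onto, and hence so are the projections.

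\subsection{Radial departures, universal maps, and cohomology}
\label{sec:quoted}

Results taken from the literature carry letters, and results proved here carry numbers. The first notion is that of \cite[Section~2.1]{aah-simplicial}, with the base point omitted.

\begin{defn*}
Let $f$ be a real-valued map on an interval, and let $a < b$. A \emph{radial departure of $f$ over $[a,b]$} is a pair $\langle x_1,x_2 \rangle$ with $x_1 < x_2$, $\{f(x_1),f(x_2)\} = \{a,b\}$ and $f((x_1,x_2)) = (a,b)$. Its \emph{orientation} is the sign of $f(x_2) - f(x_1)$.
\end{defn*}

Every map of $[0,1]$ onto itself has a radial departure over $[0,1]$: among the pairs $x_1 < x_2$ with $\{f(x_1),f(x_2)\} = \{0,1\}$, take one with $x_2 - x_1$ least.

\begin{defn*}[see \cite{holsztynski1967}]
A map $h \colon Y \to K$ of compacta is \emph{universal} if for every map $g \colon Y \to K$ there is $z \in Y$ with $h(z) = g(z)$.
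\end{defn*}

Two properties follow at once from the definition and compactness:
\begin{enumerate}[label=(U\arabic{*})]
\item \label{U restrict} if the restriction of $h$ to a closed subset of $Y$ is universal as a map to $K$, then $h$ is universal;
\item \label{U limit} a uniform limit of universal maps $Y \to K$ is universal.
\end{enumerate}

\begin{propalph}[Wojdys\l awski \cite{wojdyslawski1939}, Ganea \cite{ganea1954}]
\label{prop:AR}
If $T$ is a connected graph, then $2^T$ and $C_n(T)$ are absolute retracts. If $T$ is a tree, then $F_n(T)$ is an absolute retract.
\end{propalph}

We use sheaf cohomology, which agrees with \v{C}ech cohomology on compacta. Given a map $h \colon Y \to K$ of compacta and an open set $V \subseteq K$, let $\mathcal{S}_h(V)$ be the vector space of continuous functions $h^{-1}(V) \to \F$. Thus $\mathcal{S}_h$ is the direct image under $h$ of the constant sheaf $\F$. Composition with $h$ is a morphism of sheaves $\F \to \mathcal{S}_h$ on $K$.

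\begin{propalph}[Vietoris mapping theorem, see {\cite[Section~II.11]{bredon1997}}]
\label{prop:vietoris}
Let $h \colon Y \to K$ be a map of compacta such that $H^q(h^{-1}(y);\F) = 0$ for all $y \in K$ and $q > 0$. Then the natural homomorphism $H^q(K;\mathcal{S}_h) \to H^q(Y;\F)$ is an isomorphism for every $q$. Its composition with $H^q(K;\F) \to H^q(K;\mathcal{S}_h)$ is $h^*$.
\end{propalph}

The last result is needed only for Theorem~\ref{thm:span zero}. A continuum $X$ has \emph{span zero} if every subcontinuum of $X \times X$ whose two projections are equal meets the diagonal.

\begin{propalph}[see \cite{oversteegen-tymchatyn1984} and \cite{davis1984}]
\label{prop:span}
Let $X$ be a continuum of span zero. Then $X$ is tree-like, and every subcontinuum of $X \times X$ whose first projection is $X$ meets the diagonal.
\end{propalph}

\section{Parity lemmas}
\label{sec:parity}

A map onto an absolute retract is universal if it has a continuous right inverse. In this section we show that a many-valued right inverse will do, provided that it has an odd number of values and is continuous modulo $2$ (Lemma~\ref{lem:coincidence}). The Definition below describes, in terms of $h$, a weighted many-valued inverse of $h$ of the kind studied in \cite{darbo1958,conti-pejsachowicz1980}.

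\begin{defn}
\label{defn:odd}
Let $h \colon Y \to K$ be a map of compacta such that each fiber has finitely many components, all of them contractible. Let $w$ assign an element $w(M) \in \F$ to each component $M$ of each fiber. For $V \subseteq K$ open and $u \in \mathcal{S}_h(V)$, define $\Sigma_h u \colon V \to \F$ by
\[ \Sigma_h u(y) = \sum_M w(M) \, u(M) ,\]
where $M$ runs over the components of $h^{-1}(y)$, and $u(M)$ is the constant value of $u$ on $M$. We call $w$ an \emph{odd weight} for $h$ if:
\begin{enumerate}[label=(W\arabic{*})]
\item \label{W total} $\Sigma_h 1 = 1$; and
\item \label{W cont} $\Sigma_h u$ is continuous for every open $V \subseteq K$ and every $u \in \mathcal{S}_h(V)$.
\end{enumerate}
A map is \emph{oddly weighted} if its fibers are as above and it has an odd weight.
\end{defn}

It is enough to test \ref{W cont} on a few functions.

\begin{lem}
\label{lem:spanning}
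Let $h$ and $w$ be as in the first two sentences of Definition~\ref{defn:odd}. Suppose each $y \in K$ has an open neighborhood $V$ and functions $u_1,\ldots,u_m \in \mathcal{S}_h(V)$ such that:
\begin{enumerate}
\item the restrictions of the $u_l$ span the space of continuous functions $h^{-1}(y) \to \F$; and
\item each $\Sigma_h u_l$ is continuous at $y$.
\end{enumerate}
Then \ref{W cont} holds.
\end{lem}

\begin{proof}
Let $u$ be defined and continuous over a neighborhood of $y$. Some linear combination $u'$ of the $u_l$ agrees with $u$ on $h^{-1}(y)$, and therefore on an open set containing $h^{-1}(y)$. By compactness this open set contains $h^{-1}(V')$ for a neighborhood $V'$ of $y$. So $\Sigma_h u = \Sigma_h u'$ on $V'$, and $\Sigma_h u$ is continuous at $y$.
\end{proof}

The next Lemma is a form of the fixed point theorem for weighted maps. We give a proof adapted to our definition.

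\begin{lem}
\label{lem:coincidence}
If $h \colon Y \to K$ is oddly weighted and $K$ is an absolute retract, then $h$ is universal.
\end{lem}

\begin{proof}
We first treat a ball, and then reduce the general case to this one.

\medskip
\textbf{Case~1:} Suppose $K$ is the closed unit ball in $\mathbb{R}^N$, where $N \geq 2$.

Let $S$ be the boundary sphere, let $Y_0 = h^{-1}(S)$, and let $h_0 \colon Y_0 \to S$ be the restriction of $h$. We record a fact which is valid for any map of compacta.
\begin{enumerate}[label=($\ast$), ref=($\ast$)]
\item \label{extend} Each continuous function $h^{-1}(y) \to \F$ extends to an element of $\mathcal{S}_h(V)$ for some open neighborhood $V$ of $y$.
\end{enumerate}
Indeed, its two level sets have disjoint open neighborhoods in $Y$, and the union of these contains $h^{-1}(V)$ for some such $V$. By \ref{extend} and Lemma~\ref{lem:spanning}, the odd weight for $h$ restricts to an odd weight for $h_0$.

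By \ref{W cont}, $\Sigma_h \colon \mathcal{S}_h \to \F$ and $\Sigma_{h_0} \colon \mathcal{S}_{h_0} \to \F$ are morphisms of sheaves, and they commute with restriction of functions from $K$ to $S$. Through the isomorphisms of Proposition~\ref{prop:vietoris} they induce homomorphisms
\[ \tau \colon H^{N-1}(Y;\F) \to H^{N-1}(K;\F) \quad \textrm{and} \quad \tau_0 \colon H^{N-1}(Y_0;\F) \to H^{N-1}(S;\F) .\]
By naturality, $\tau(\xi) {\restriction}_S = \tau_0(\xi {\restriction}_{Y_0})$ for all $\xi$. By \ref{W total}, the composition $\F \to \mathcal{S}_{h_0} \to \F$ is the identity, so $\tau_0 \circ h_0^*$ is the identity.

Suppose $g \colon Y \to K$ satisfies $g(z) \neq h(z)$ for all $z$. Let $p(z)$ be the point at which the ray from $g(z)$ through $h(z)$ leaves the ball. Then $p \colon Y \to S$ is a map extending $h_0$. For the non-zero class $\omega \in H^{N-1}(S;\F)$ we obtain
\[ \omega = \tau_0(h_0^* \omega) = \tau_0 \big( (p^* \omega) {\restriction}_{Y_0} \big) = \tau(p^* \omega) {\restriction}_S = 0 ,\]
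since $H^{N-1}(K;\F) = 0$. This is a contradiction.

\medskip
\textbf{Case~2:} Suppose $K$ is any absolute retract.

Let $g \colon Y \to K$ be a map and let $\varepsilon > 0$. View $K$ as a retract of the Hilbert cube, and project to sufficiently many coordinates. This gives a ball $D$ of dimension at least $2$ and maps $e \colon K \to D$ and $r \colon D \to K$ such that $r \circ e$ is within $\varepsilon$ of the identity. Put
\[ Y' = \{(b,z) \in D \times Y: r(b) = h(z)\}, \qquad h'(b,z) = b .\]
The fiber of $h' \colon Y' \to D$ over $b$ is a copy of $h^{-1}(r(b))$, and we give its components the same weights. Then \ref{W total} holds. For $u \in \mathcal{S}_h(V)$, the function $u'(b,z) = u(z)$ belongs to $\mathcal{S}_{h'}(r^{-1}(V))$, and $\Sigma_{h'} u' = (\Sigma_h u) \circ r$ is continuous. By \ref{extend} and Lemma~\ref{lem:spanning}, $h'$ is oddly weighted.

By Case~1 there is $(b,z) \in Y'$ with $b = e(g(z))$. Then $h(z) = r(e(g(z)))$ is within $\varepsilon$ of $g(z)$. Since $\varepsilon$ is arbitrary and $Y$ is compact, $h$ and $g$ agree at some point.
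\end{proof}

We now give the examples of oddly weighted maps of graphs which will be used in Section~\ref{sec:limits}. For a light map the components of the fibers are points, so a weight is simply a function on the domain.

\begin{lem}
\label{lem:departure odd}
Let $f$ be a light piecewise-linear map of one of the following kinds:
\begin{enumerate}
\item $f \colon [x_1,x_2] \to [0,1]$, where $\langle x_1,x_2 \rangle$ is a radial departure of $f$ over $[0,1]$; or
\item $f \colon S^1 \to S^1$, of odd degree.
\end{enumerate}
Then $f$ is oddly weighted.
\end{lem}

\begin{proof}
Let $w(x) = 0$ if $f$ changes direction at $x$, and $w(x) = 1$ otherwise. In particular $w(x_1) = w(x_2) = 1$ in case (1). Fix $y$, and let $V$ be a small connected open neighborhood of $y$. Each component $O$ of $f^{-1}(V)$ contains exactly one point $x$ of $f^{-1}(y)$, and $f$ changes direction at no other point of $O$.

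If $w(x) = 1$, then $f$ maps $O$ homeomorphically onto $V$. This includes $x = x_1$ and $x = x_2$, since these are sent to endpoints of $[0,1]$. If $w(x) = 0$, then each point of $V \smallsetminus \{y\}$ has either two preimages in $O$ or none. In both cases $\Sigma_f$ sends the indicator function of $O$ to the constant $w(x)$. So \ref{W cont} holds by Lemma~\ref{lem:spanning}.

It follows that $\Sigma_f 1$ is constant. In case (1) its value at $0$ is $1$. In case (2) its value at a regular value of $f$ is the number of preimages modulo $2$, which is the degree modulo $2$.
\end{proof}

\begin{lem}
\label{lem:separator odd}
Let $T$ be a non-degenerate tree, and let $E \subseteq [0,1] \times T$ be a closed set, no component of which meets both $\{0\} \times T$ and $\{1\} \times T$. Then there is a graph $Z \subseteq ([0,1] \times T) \smallsetminus E$ whose projection $f \colon Z \to T$ is light, piecewise-linear and oddly weighted.
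\end{lem}

\begin{proof}
Since components and quasi-components of $E$ coincide, $E$ is the union of disjoint closed sets $E_0$ and $E_1$, where $E_0$ misses $\{1\} \times T$ and $E_1$ misses $\{0\} \times T$. So there is a map $\rho \colon [0,1] \times T \to \mathbb{R}$ which is negative on $E_0 \cup (\{0\} \times T)$ and positive on $E_1 \cup (\{1\} \times T)$. We may take $\rho$ to be linear on the simplices of a triangulation which subdivides the product cell structure. After a small change of its values at the vertices, $\rho(t,y)$ has non-zero derivative with respect to $t$ on every triangle.

Then $Z = \rho^{-1}(0)$ is a graph missing $E$. Each function $\rho(\cdot,y)$ has finitely many zeros, so $f$ is light. Let $w(t,y) = 1$ if $\rho(\cdot,y)$ changes sign at $t$, and $w(t,y) = 0$ otherwise. Since $\rho(0,y) < 0 < \rho(1,y)$, \ref{W total} holds.

Fix $y$, let $t_1 < \cdots < t_m$ be the zeros of $\rho(\cdot,y)$, and choose
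\[ 0 = s_0 < t_1 < s_1 < \cdots < t_m < s_m = 1 .\]
Let $V$ be an open neighborhood of $y$ on which each $\rho(s_l,\cdot)$ has constant sign. Let $u_l$ be the indicator function of $Z \cap ((s_{l-1},s_l) \times V)$; it belongs to $\mathcal{S}_f(V)$. For $y' \in V$, we have $\Sigma_f u_l(y') = 1$ exactly when $\rho(s_{l-1},y')$ and $\rho(s_l,y')$ have opposite signs. Thus $\Sigma_f u_l$ is constant, and Lemma~\ref{lem:spanning} gives \ref{W cont}.
\end{proof}

\section{Induced maps of hyperspaces}
\label{sec:induced}

The following Lemma is the main step of the paper, and it is here that the choice of the field $\F$ matters.

\begin{lem}
\label{lem:induced odd}
Let $f \colon Z \to T$ be a light, piecewise-linear, oddly weighted map of graphs. Then $F_n(f)$ and $C_n(f)$ are oddly weighted for every $n \geq 1$.
\end{lem}

Example~\ref{ex:zigzag}, after the proof, shows the cancellation on which the argument rests for a map with three laps.

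\begin{proof}
Let $w$ be an odd weight for $f$, let $\Hy$ be $F_n$ or $C_n$, and let $h = \Hy(f)$.

We first set up notation for an arbitrary $A \in \Hy(T)$. Let $J_1,\ldots,J_k$ be the components of $A$. Let $\mathcal{M}_i$ be the finite set of components of $f^{-1}(J_i)$, and let $\mathcal{M} = \mathcal{M}_1 \cup \cdots \cup \mathcal{M}_k$. Triangulate $Z$ and $T$ so that $A$ is a subcomplex and $f$ sends vertices to vertices and each edge linearly onto an edge. Form an open set $V$ by adding to $A$, for each vertex $v \in A$ and each edge at $v$ not contained in $A$, the half-open third of that edge which begins at $v$. The components of $V$ are open sets $V_1,\ldots,V_k$ with $J_i \subseteq V_i$. The set $f^{-1}(V)$ arises from $f^{-1}(A)$ by the same procedure. Hence each of its components contains exactly one $M \in \mathcal{M}$, and we denote that component by $M^*$.

\begin{claim}
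\label{claim:component weight}
For $M \in \mathcal{M}_i$, the sum of $w(x)$ over $x \in M^* \cap f^{-1}(y)$ is the same for all $y \in V_i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:component weight}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:component weight})}
The indicator function $u$ of $M^*$ belongs to $\mathcal{S}_f(V)$, and the sum is $\Sigma_f u(y)$. This is continuous in $y$ by \ref{W cont}, and $V_i$ is connected.
\end{proof}

Denote this sum by $w(M)$. For $y \in J_i$ we have $M^* \cap f^{-1}(y) = M \cap f^{-1}(y)$, and so
\begin{equation}
\label{eq:component weight}
w(M) = \sum_{x \in M \cap f^{-1}(y)} w(x) \quad \textrm{for every } y \in J_i .
\end{equation}
In particular $w(M)$ depends only on $J_i$ and $M$. Say that $M$ is \emph{odd over $J_i$} if $w(M) = 1$. In that case \eqref{eq:component weight} shows that $f(M) = J_i$. By \eqref{eq:component weight} and \ref{W total}, an odd number of members of $\mathcal{M}_i$ are odd over $J_i$.

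A \emph{lift} of $A$ is a set $M_1 \cup \cdots \cup M_k$, where each $M_i \in \mathcal{M}_i$ is odd over $J_i$. A lift has $k$ components, is finite if $A$ is finite, and is mapped onto $A$. So it belongs to $h^{-1}(A)$. The number of lifts of $A$ is a product of odd numbers, and is therefore odd.

For $B \in h^{-1}(A)$, let $\sigma(B)$ be the set of members of $\mathcal{M}$ which meet $B$.

\begin{claim}
\label{claim:fibers}
The components of $h^{-1}(A)$ are the non-empty level sets of $\sigma$, and they are contractible.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:fibers}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:fibers})}
The members of $\mathcal{M}$ are open and closed in $f^{-1}(A)$, so $\sigma$ is locally constant. It remains to contract a non-empty level set $\{B: \sigma(B) = \mathcal{P}\}$. If $\Hy = F_n$, the members of $\mathcal{M}$ are points, and the level set has only one element.

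Let $\Hy = C_n$. Give each $M \in \mathcal{P}$ its own path metric, and for $t \geq 0$ put
\[ B_t = \bigcup_{M \in \mathcal{P}} N_t(B \cap M) ,\]
with each neighborhood taken in $M$. This set depends continuously on $(B,t)$, and it has no more components than $B$. Since $B \subseteq B_t \subseteq \bigcup \mathcal{P} \subseteq f^{-1}(A)$, we have $f(B_t) = A$ and $\sigma(B_t) = \mathcal{P}$. Finally $B_0 = B$, and $B_t = \bigcup \mathcal{P}$ once $t$ exceeds the diameters of all $M \in \mathcal{P}$.
\end{proof}

Thus the fibers of $h$ are as required in Definition~\ref{defn:odd}, and different lifts of $A$ lie in different components of $h^{-1}(A)$. Give a component the weight $1$ if it contains a lift, and the weight $0$ if it does not. We do this for every element of $\Hy(T)$, so that
\[ \Sigma_h u(A') = \sum_{L \textrm{ a lift of } A'} u(L) \]
whenever the left side is defined. Condition \ref{W total} holds because the number of lifts is odd.

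To verify \ref{W cont}, we return to the set $A$ and the notation above. The set
\[ \mathcal{U} = \{A' \in \Hy(T): A' \subseteq V \textrm{ and } A' \cap V_i \neq \emptyset \textrm{ for } i = 1,\ldots,k\} \]
is an open neighborhood of $A$. For $\mathcal{N} \subseteq \mathcal{M}$ let $\mathcal{N}^* = \bigcup \{M^*: M \in \mathcal{N}\}$. For $B \in h^{-1}(\mathcal{U})$, let $u_{\mathcal{N}}(B) = 1$ if $B \subseteq \mathcal{N}^*$, and $u_{\mathcal{N}}(B) = 0$ otherwise. Every such $B$ is contained in $f^{-1}(V)$, and $\mathcal{N}^*$ is open and closed in $f^{-1}(V)$. Hence $u_{\mathcal{N}} \in \mathcal{S}_h(\mathcal{U})$.

\begin{claim}
\label{claim:constant}
For each $\mathcal{N} \subseteq \mathcal{M}$, the function $\Sigma_h u_{\mathcal{N}}$ is constant on $\mathcal{U}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:constant}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:constant})}
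Let $c_i \in \F$ be the sum of $w(M)$ over $M \in \mathcal{N} \cap \mathcal{M}_i$. Let $A' \in \mathcal{U}$, let $J'$ be a component of $A'$, say $J' \subseteq V_i$, and choose $y \in J'$. Each component of $f^{-1}(J')$ is either contained in $\mathcal{N}^*$ or disjoint from it. By \eqref{eq:component weight}, applied to $J'$, the number of those which are odd over $J'$ and contained in $\mathcal{N}^*$ is, modulo $2$,
\[ \sum_{x \in \mathcal{N}^* \cap f^{-1}(y)} w(x) .\]
By Claim~\ref{claim:component weight} this sum equals $c_i$.

A lift of $A'$ contained in $\mathcal{N}^*$ is formed by choosing one such component for each $J'$, and the choices are independent. Let $m_i$ be the number of components of $A'$ in $V_i$. Then $m_i \geq 1$ by the definition of $\mathcal{U}$, and since $c^2 = c$ in $\F$,
\[ \Sigma_h u_{\mathcal{N}}(A') = \prod_{i=1}^k c_i^{m_i} = \prod_{i=1}^k c_i .\]
The right side does not depend on $A'$.
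\end{proof}

For $B \in h^{-1}(A)$ we have $u_{\mathcal{N}}(B) = 1$ exactly when $\sigma(B) \subseteq \mathcal{N}$. Given $\mathcal{P} \subseteq \mathcal{M}$, the number of sets $\mathcal{N}$ with $\sigma(B) \subseteq \mathcal{N} \subseteq \mathcal{P}$ is odd exactly when $\sigma(B) = \mathcal{P}$. So $\sum_{\mathcal{N} \subseteq \mathcal{P}} u_{\mathcal{N}}$ restricts on $h^{-1}(A)$ to the indicator function of $\{B: \sigma(B) = \mathcal{P}\}$. By Claim~\ref{claim:fibers}, the restrictions of the $u_{\mathcal{N}}$ therefore span the continuous functions $h^{-1}(A) \to \F$. Now \ref{W cont} follows from Claim~\ref{claim:constant} and Lemma~\ref{lem:spanning}.
\end{proof}

\begin{example}
\label{ex:zigzag}
For a map $f$ as in Lemma~\ref{lem:departure odd}(1), the weights can be read from the radial departures. If $a < b$ and $M$ is a component of $f^{-1}([a,b])$, then $f$ sends the endpoints of $M$ into $\{a,b\}$, and $M$ is odd exactly when they have different images. The radial departures over $[a,b]$ which lie in $M$ alternate in orientation, so this happens exactly when there is an odd number of them. For $\Hy = C_n$, the contraction in Claim~\ref{claim:fibers} joins each of them to $M$ without changing its image.

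In particular, let $f$ take the values $0,\frac{2}{3},\frac{1}{3},1$ at the points $0,\frac{1}{3},\frac{2}{3},1$, and be linear in between. A point $y \in (\frac{1}{3},\frac{2}{3})$ has three preimages $z_1 < z_2 < z_3$, on laps of orientations $+,-,+$. A nearby set $\{y,y'\}$ has nine lifts. As $y' \to y$, three of them converge to the lifts $\{z_i\}$ of $\{y\}$, and the other six converge in pairs to the sets $\{z_i,z_j\}$. If we gave each lift the product of the orientations as an integer weight, the limit would be
\[ \{z_1\} + \{z_2\} + \{z_3\} - 2\{z_1,z_2\} + 2\{z_1,z_3\} - 2\{z_2,z_3\} ,\]
whereas $\{y\}$ itself would receive $\{z_1\} - \{z_2\} + \{z_3\}$. These formal sums differ over the integers, but agree modulo $2$.
\end{example}

\begin{thm}
\label{thm:universal}
Let $f \colon Z \to T$ be a light, piecewise-linear, oddly weighted map of graphs, where $T$ is connected. Then $2^f$ and all the maps $C_n(f)$ are universal. If $T$ is a tree, then all the maps $F_n(f)$ are universal too.
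\end{thm}

\begin{proof}
The statements about $C_n(f)$ and $F_n(f)$ follow from Lemma~\ref{lem:induced odd}, Proposition~\ref{prop:AR} and Lemma~\ref{lem:coincidence}.

Let $g \colon 2^Z \to 2^T$ be a map and let $\varepsilon > 0$. Choose a finite $\varepsilon$-dense subset of $T$, for a path metric, and let $n$ be its cardinality. For any $A \in 2^T$, each component of $N_\varepsilon(A)$ contains a closed $\varepsilon$-ball, and so contains a point of this finite set. Thus $B \mapsto N_\varepsilon(g(B))$ is a map from $C_n(Z)$ to $C_n(T)$. Since $C_n(f)$ is universal, there is $B$ with $f(B) = N_\varepsilon(g(B))$, and then $d_H(f(B),g(B)) \leq \varepsilon$. As $\varepsilon$ is arbitrary and $2^Z$ is compact, $2^f$ and $g$ agree at some point.
\end{proof}

\section{Inverse systems of arcs, circles and trees}
\label{sec:limits}

We now pass from graphs to their inverse limits and answer the Question. Let $X = \varprojlim \langle T_i,f_i \rangle$, where the $T_i$ are connected graphs. Give each $T_i$ a metric $d_i \leq 1$, and give $P = \prod_i T_i$ the metric $d = \sum_i 2^{-i} d_i$. Fix points $o_i \in T_i$, and define $j_i \colon T_i \to P$ by
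\[ j_i(y) = \left( f_1^i(y),\ldots,f_{i-1}^i(y),y,o_{i+1},o_{i+2},\ldots \right) .\]
Then $d(j_i(\pi_i(x)),x) \leq 2^{-i}$ for all $x \in X$. Since $\pi_i$ is onto, $d_H(j_i(T_i),X) \leq 2^{-i}$.

The next Lemma is Holszty\'{n}ski's argument \cite{holsztynski1967}, with an allowance for error which is needed for Theorem~\ref{thm:span zero}.

\begin{lem}
\label{lem:limit}
Suppose each $\Hy(T_i)$ is an absolute retract. Suppose also that for each $\varepsilon > 0$ there is $i$ with $2^{-i} \leq \varepsilon$ such that, for every $k > i$, there are a graph $Z_k$ and maps $a_k \colon Z_k \to T_k$ and $b_k \colon Z_k \to T_i$ satisfying:
\begin{enumerate}
\item $\Hy(b_k)$ is universal; and
\item $d(j_k(a_k(z)),j_i(b_k(z))) \leq \varepsilon$ for all $z \in Z_k$.
\end{enumerate}
Then $\Hy(X)$ has the fixed point property. The second hypothesis holds, in particular, if $\Hy(f_i^k)$ is universal for all $i < k$.
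\end{lem}

\begin{proof}
Let $G \colon \Hy(X) \to \Hy(X)$ be a map, let $\varepsilon > 0$, and take $i$ as in the hypothesis. Extend $\Hy(\pi_i) \circ G$ to a map $\hat{G} \colon \Hy(P) \to \Hy(T_i)$. By (1), for each $k > i$ there is $B_k \in \Hy(Z_k)$ such that
\[ b_k(B_k) = \hat{G}(A_k), \quad \textrm{where } A_k = j_k(a_k(B_k)) .\]
By (2), $d_H(A_k,j_i(\hat{G}(A_k))) \leq \varepsilon$. A subsequence of the $A_k$ converges to some $A \in \Hy(P)$, and $A \subseteq X$ because $A_k \subseteq j_k(T_k)$. Hence
\[ d_H \big( A,j_i(\pi_i(G(A))) \big) \leq \varepsilon ,\]
and so $d_H(A,G(A)) \leq \varepsilon + 2^{-i} \leq 2\varepsilon$. As $\varepsilon$ is arbitrary and $\Hy(X)$ is compact, $G$ has a fixed point.

For the last statement, take $Z_k = T_k$, $a_k = \mathrm{id}$ and $b_k = f_i^k$. The two points in (2) then have the same first $i$ coordinates.
\end{proof}

\begin{thm}
\label{thm:arc-like}
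If $X$ is an arc-like continuum, then $2^X$, $F_n(X)$ and $C_n(X)$ have the fixed point property for every $n \geq 1$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:AR} and Lemma~\ref{lem:limit}, it suffices to show that $\Hy(f)$ is universal for every map $f$ of $[0,1]$ onto itself. Such a map is a uniform limit of light piecewise-linear onto maps, and the induced maps then converge uniformly as well. By \ref{U limit} we may assume that $f$ is light and piecewise-linear.

Let $\langle x_1,x_2 \rangle$ be a radial departure of $f$ over $[0,1]$. By Lemma~\ref{lem:departure odd}(1) and Theorem~\ref{thm:universal}, the restriction of $\Hy(f)$ to $\Hy([x_1,x_2])$ is universal. So $\Hy(f)$ is universal by \ref{U restrict}.
\end{proof}

\begin{thm}
\label{thm:circle-like}
If $X$ is a circle-like continuum, then $2^X$ has the fixed point property. If $X$ is an inverse limit of circles with bonding maps of odd degree, then so does $C_n(X)$ for every $n \geq 1$.
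\end{thm}

\begin{proof}
Any map $f \colon S^1 \to S^1$ of odd degree is a uniform limit of light piecewise-linear maps of the same degree. By Lemma~\ref{lem:departure odd}(2), Theorem~\ref{thm:universal} and \ref{U limit}, the maps $2^f$ and $C_n(f)$ are universal. With Proposition~\ref{prop:AR} and Lemma~\ref{lem:limit}, this proves the second statement.

Next let $f \colon S^1 \to S^1$ have any degree $m \neq 0$. Then $f = q \circ f'$, where $q$ is the covering map $q(z) = z^m$ and $f'$ has degree $1$. Let $g \colon 2^{S^1} \to 2^{S^1}$ be a map. Since $q$ is open, $B \mapsto q^{-1}(g(B))$ is continuous. Since $2^{f'}$ is universal, there is $B$ with $f'(B) = q^{-1}(g(B))$, and applying $q$ gives $f(B) = g(B)$. Thus $2^f$ is universal.

Now let $X = \varprojlim \langle S^1,f_i \rangle$. A bonding map of degree $0$ lifts to $\mathbb{R}$, and so is a composition of a map onto an arc with a map of that arc onto $S^1$. If there are infinitely many of these, then $X$ is arc-like and Theorem~\ref{thm:arc-like} applies. Otherwise we may discard finitely many coordinates so that every $f_i^k$ has non-zero degree, and Lemma~\ref{lem:limit} applies.
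\end{proof}

Symmetric products cannot be included in Theorem~\ref{thm:circle-like}, because an irrational rotation of the circle leaves no finite set invariant. Our argument does not decide whether $C_n(X)$, for $n \geq 2$, has the fixed point property for the remaining circle-like continua, such as the dyadic solenoid.

In the last Theorem, the radial departure in the proof of Theorem~\ref{thm:arc-like} is replaced by a set which separates the two ends of $[0,1] \times T$. The idea of obtaining such separators from span zero is taken from Hoehn and Oversteegen \cite{hoehn-oversteegen2016}.

\begin{thm}
\label{thm:span zero}
If $X$ is a continuum of span zero, then $2^X$, $F_n(X)$ and $C_n(X)$ have the fixed point property for every $n \geq 1$.
\end{thm}

\begin{proof}
We may assume that $X$ is not a point. By Proposition~\ref{prop:span}, we can write $X = \varprojlim \langle T_i,f_i \rangle$, where the $T_i$ are non-degenerate trees. For each $k$ choose a map $\gamma_k$ of $[0,1]$ onto $T_k$. Fix $\varepsilon > 0$, and for $i < k$ put
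\[ E_{i,k} = \left\{ (t,y) \in [0,1] \times T_i: d(j_k(\gamma_k(t)),j_i(y)) \geq \varepsilon \right\} .\]

We claim that for all sufficiently large $i$ and all $k > i$, no component of $E_{i,k}$ meets both $\{0\} \times T_i$ and $\{1\} \times T_i$. Suppose that such components exist for arbitrarily large $i$. The image of one of them under $(t,y) \mapsto (j_k(\gamma_k(t)),j_i(y))$ is a continuum in $P \times P$. Its first projection is $j_k(T_k)$, and its second projection lies in $j_i(T_i)$. A sequence of these continua, with $i \to \infty$, converges to a continuum $W \subseteq X \times X$ whose first projection is $X$. But $d(x,x') \geq \varepsilon$ for all $(x,x') \in W$, contrary to Proposition~\ref{prop:span}. This proves the claim.

Fix $i$ as in the claim, with $2^{-i} \leq \varepsilon$. For each $k > i$, Lemma~\ref{lem:separator odd} gives a graph $Z_k \subseteq ([0,1] \times T_i) \smallsetminus E_{i,k}$ whose projection $b_k \colon Z_k \to T_i$ is light, piecewise-linear and oddly weighted. Let $a_k(t,y) = \gamma_k(t)$. Condition (1) of Lemma~\ref{lem:limit} holds by Theorem~\ref{thm:universal}, and condition (2) holds because $Z_k$ misses $E_{i,k}$. Since each $\Hy(T_i)$ is an absolute retract, $\Hy(X)$ has the fixed point property.
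\end{proof}

\end{document}
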